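\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\pair}[1]{\left\langle#1\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks

\title[Fluctuations of $\beta$-sums and $\beta$-products]{Approximating the fluctuations of $\beta$-sums and $\beta$-products at low temperature}
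\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorin and Marcus showed that the $\beta$-sum and the $\beta$-product of two spectra freeze at the roots of finite free convolutions as $\beta\rightarrow\infty$. We determine the fluctuations around these roots. They have order $\beta^{-1/2}$, their moments converge to Gaussian moments, and their covariance is an explicit sum of squares indexed by pairs of matchings. For every finite root system, we prove that a scaling of the cumulants of a spectrum in this regime is equivalent to a scaling of its Bessel generating function, which gives Gaussian asymptotics for rectangular addition as well. We also compute the covariance of the characteristic polynomial of the sum and of the product exactly for every $\beta>0$, and show that it is positive semidefinite.
\end{abstract}

\maketitle

\section{Introduction}

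Fix $N\geq 2$ and put $\theta=\beta/2$. When $\theta\in\{\frac12,1,2\}$, two $N$-tuples $a$ and $b$ are the spectra of independent, rotationally invariant self-adjoint matrices, and one can ask for the spectrum $c$ of their sum or product. Bessel functions and Jack polynomials extend both operations to all $\theta>0$. This paper concerns the regime in which $N$ is fixed and $\theta\rightarrow\infty$.

The paper \cite{GM} proves a law of large numbers in this regime for three operations: addition, multiplication, and taking corners. In each case $c$ freezes at the roots of an explicit polynomial. For corners, where $c$ has an explicit density, the paper also finds the Gaussian fluctuations. No such density is available for sums and products, and their fluctuations were left open. We determine them in Theorem \ref{thm:main}.

Our starting point is the idea of \cite{Yao}. That paper pairs products of power sums through the Dunkl bilinear form, shows that the rescaled matrix of pairings becomes triangular as $N\rightarrow\infty$, and inverts it one degree at a time. We show that the same mechanism operates as $\theta\rightarrow\infty$ with $N$ fixed, for every root system, and that it controls the cumulants of all orders.

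\subsection{Notation}

For a tuple $c$ of length $n$, let $e_p(c)$ be its $p$th elementary symmetric polynomial and let $\chi_c(z)\triangleq\prod_{i}(z-c_i)$. For two tuples $a,b$ of length $n$, the finite free convolutions of \cite{MSS} are
\begin{align*}
\chi_a\boxplus\chi_b(z)&\triangleq\sum_{p=0}^n(-1)^pz^{n-p}\sum_{i+j=p}\frac{(n-i)!\,(n-j)!}{n!\,(n-p)!}\,e_i(a)e_j(b),\\
\chi_a\boxtimes\chi_b(z)&\triangleq\sum_{p=0}^n(-1)^pz^{n-p}\binom{n}{p}^{-1}e_p(a)e_p(b).
\end{align*}
By theorems of Walsh and Szeg\H{o}, see \cite{MSS}, the first polynomial has real roots if $a$ and $b$ are real, and the second has positive roots if $a$ and $b$ are positive.

Let $\M_j$ be the set of \emph{$j$-matchings}, that is, sets of $j$ disjoint two-element subsets of $[N]$. For $M\in\M_j$, let $a^M$ be the tuple of the $N-2j$ entries of $a$ that $M$ does not cover, and put
\[
w_M(a)\triangleq\prod_{\{i,i'\}\in M}(a_i-a_{i'})^2.
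\]
The symbol $*$ stands for either $\boxplus$ or $\boxtimes$. For $M,M'\in\M_j$, let $R^*_{M,M'}\triangleq\chi_{a^M}*\chi_{b^{M'}}$. Put $\eta_\boxplus\triangleq1$ and $\eta_\boxtimes\triangleq zz'$, and define
\begin{equation}
\label{eq:Kj}
\mathcal{K}^*_j(z,z')\triangleq\eta_*^{\,j}\sum_{M,M'\in\M_j}w_M(a)\,w_{M'}(b)\,R^*_{M,M'}(z)\,R^*_{M,M'}(z').
\end{equation}
When $a$ and $b$ are real, $\mathcal{K}_j^*$ is a positive semidefinite kernel on $\R\times\R$.

\subsection{Sums and products of spectra and related works}

Let $\mathcal{R}\subset\R^N$ be a finite root system with reflection group $W$, and let $\Lambda$ be the ring of $W$-invariant polynomials. Fix real $W$-invariant functions $k>0$ and $k'$ on $\mathcal{R}$. We use the multiplicity function $\theta k+k'$, which is positive when $\theta$ is large. Let $J_a(x)$ be the corresponding Bessel function. By \emph{type A} we mean $\mathcal{R}=A^{N-1}$, $k=1$, and $k'=0$. In this case $P_\lambda$ denotes the Jack polynomial in $N$ variables with parameter $1/\theta$.

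\begin{definition}
A \emph{law} is a linear functional $\varphi:\Lambda\rightarrow\C$, depending on $\theta$, such that $\varphi(1)=1$. Its \emph{Bessel generating function} $G_\varphi(x)$ is the power series obtained by applying $\varphi$, in the variable $c$, to each homogeneous component of $J_c(x)$. The sum $\varphi\boxplus\psi$ is the law whose Bessel generating function is $G_\varphi G_\psi$. In type A, the product is the law given by
\[
(\varphi\boxtimes\psi)(P_\lambda)\triangleq\frac{\varphi(P_\lambda)\,\psi(P_\lambda)}{P_\lambda(1^N)}.
\]
If $\varphi$ and $\psi$ are the evaluations at $a$ and $b$, we write $\E_{a*b}[f(c)]$ for $(\varphi*\psi)(f)$.
\end{definition}

These are the operations of \cite{GM,BCG}. It is conjectured there that in type A the functional $\E_{a*b}$ is given by a probability measure. Since this is not known, the law of large numbers of \cite{GM} is a statement about polynomial test functions, and our results have the same form. We will use that in type A,
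\begin{equation}
\label{eq:mean}
\E_{a*b}[\chi_c(z)]=\chi_a*\chi_b(z)\quad\text{for all }\theta>0,
\end{equation}
see \cite[Theorem 1.1]{GM}.

Central limit theorems as $\theta\rightarrow\infty$ are known for the Hermite and Laguerre ensembles \cite{DE}, for Bessel processes \cite{Voit}, and for corners processes \cite{GM,GK}; see \cite{NTW} for recent work relating this regime to finite free convolution. The paper \cite{Xu1} proves the law of large numbers for the addition of rectangular matrices. As far as we know, its fluctuations have been found only for matrices with one row. The central limit theorems of \cite{Xu2} and the equivalences of \cite{BCG,Yao} concern $N\rightarrow\infty$. Finally, \cite{DF} proves a factorization property of the Jack polynomials as $\theta\rightarrow\infty$, which we use for multiplication.

\subsection{Main result}

\begin{theorem}
\label{thm:main}
Work in type A. Assume that $*=\boxplus$ and $a,b\in\R^N$, or that $*=\boxtimes$ and $a,b\in(0,\infty)^N$. Let $r_1\geq\cdots\geq r_N$ be the roots of $\chi_a*\chi_b$ and define
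\begin{equation}
\label{eq:Gamma}
\Gamma(z,z')\triangleq\sum_{j=1}^{\lfloor N/2\rfloor}\frac{(j-1)!\,j!\,(N-2j)!\,(N-2j+1)!}{(N-j+1)\,N!^2}\,\mathcal{K}_j^*(z,z').
\end{equation}
\noindent(A): There is a centered Gaussian random polynomial $\xi$ with real coefficients and covariance $\Gamma$. For all $\ell\geq1$ and $z_1,\ldots,z_\ell\in\R$,
\[
\lim_{\theta\rightarrow\infty}\theta^{\ell/2}\,\E_{a*b}\left[\prod_{i=1}^\ell\big(\chi_c(z_i)-\chi_r(z_i)\big)\right]=\E\left[\prod_{i=1}^\ell\xi(z_i)\right].
\]
\noindent(B): Assume in addition that the entries of $a$ are distinct and that the entries of $b$ are not all equal. Then the $r_i$ are distinct, and the matrix
\[
\Sigma_{ij}\triangleq\frac{\Gamma(r_i,r_j)}{\chi_r'(r_i)\,\chi_r'(r_j)}
\]
is positive semidefinite of rank $N-1$. If $Z$ is a centered Gaussian vector with covariance $\Sigma$, then for all symmetric polynomials $f_1,\ldots,f_\ell$,
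\[
\lim_{\theta\rightarrow\infty}\theta^{\ell/2}\,\E_{a*b}\left[\prod_{i=1}^\ell\big(f_i(c)-f_i(r)\big)\right]=\E\left[\prod_{i=1}^\ell\sum_{j=1}^N\partial_jf_i(r)Z_j\right].
\]
\noindent(C): In the setting of (B), suppose that along some sequence $\theta\rightarrow\infty$, the functional $\E_{a*b}$ is the expectation over a random vector $c_1\geq\cdots\geq c_N$. Then $\sqrt{\theta}\,(c-r)$ converges to $Z$ in distribution along this sequence.
\end{theorem}

\begin{proof}
See Subsection \ref{subsec:mainproof}.
\end{proof}

Parts (A) and (B) are unconditional. In particular, the limit is a true Gaussian vector even though $\E_{a*b}$ is not known to be positive. The rank $N-1$ is the largest possible, because $\sum_ic_i$ is deterministic for sums and $\prod_ic_i$ is deterministic for products.

\subsection{Arbitrary root systems}

Let $C_\ell^\varphi(f_1,\ldots,f_\ell)$ denote the joint cumulants of a law $\varphi$. Gaussianity in Theorem \ref{thm:main} comes from the following result, which also allows random inputs.

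\begin{theorem}
\label{thm:equivalence}
Let $\mathcal{R}$, $k$, and $k'$ be as above.

\noindent(A): For a law $\varphi$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every coefficient of the power series $\theta^{-1}\log G_\varphi(\theta x)$ converges as $\theta\rightarrow\infty$.
\item[(b)] For all $\ell\geq1$ and $f_1,\ldots,f_\ell\in\Lambda$, $\theta^{\ell-1}C^\varphi_\ell(f_1,\ldots,f_\ell)$ converges as $\theta\rightarrow\infty$.
\end{enumerate}
\noindent(B): If $\varphi$ and $\psi$ satisfy (b), then so does $\varphi\boxplus\psi$.

\noindent(C): In type A, if $\varphi$ and $\psi$ satisfy (b), then so does $\varphi\boxtimes\psi$.
\end{theorem}

\begin{proof}
See Subsection \ref{subsec:equivalence} for (A) and (B) and Subsection \ref{subsec:product} for (C).
\end{proof}

We call a law that satisfies (b) \emph{tame}. Evaluation at a point is tame, since its cumulants of order at least two vanish. Hence the sum of two deterministic spectra has Gaussian asymptotics for every root system, with a covariance that we give in Corollary \ref{cor:general}. Outside type A, we do not prove that this covariance is positive semidefinite.

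\subsection{Second moments at every temperature}

The formula \eqref{eq:Gamma} is the limit of an exact identity.

\begin{theorem}
\label{thm:second}
Work in type A. For all $\theta>0$, $a,b\in\C^N$, and $*\in\{\boxplus,\boxtimes\}$,
\[
\E_{a*b}[\chi_c(z)\chi_c(z')]=\sum_{j=0}^{\lfloor N/2\rfloor}\frac{j!\,(N-2j)!\,(N-2j+1)!}{N!\,(N-j+1)!}\,\rho_j(\theta)\,\mathcal{K}^*_j(z,z'),
\]
where
\[
\rho_j(\theta)\triangleq\prod_{l=0}^{j-1}\frac{1+l\theta}{1+(N-l)\theta}.
\]
\end{theorem}

\begin{proof}
See Subsections \ref{subsec:secondproduct} and \ref{subsec:secondsum}.
\end{proof}

By \eqref{eq:mean}, the term $j=0$ is the product of the means. Thus for real $a$ and $b$, the covariance matrix of $e_1(c),\ldots,e_N(c)$ is positive semidefinite for every $\theta>0$. It is also nonincreasing in $\theta$ in the order of quadratic forms, since every factor of $\rho_j$ is decreasing.

\subsection{Proof method}

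After division by $\theta$, a Dunkl operator is a sum of divided differences and a derivative of weight $1/\theta$. The divided differences commute with multiplication by invariant polynomials. Therefore each invariant factor that is to be removed costs one derivative. This makes the rescaled matrix of the Dunkl bilinear form triangular with respect to the number of factors, as in \cite{Yao}.

We then need to pass from this matrix to cumulants. We show that the normalized cumulants and the coefficients in (a) are related by polynomials with no poles at $\theta=\infty$, whose linear part is exactly this matrix. Inverting it degree by degree proves the equivalence. The same inversion, applied to the matrix that expresses the Jack polynomials in products of the $e_p$, handles multiplication.

For Theorem \ref{thm:second}, we write $e_pe_q$ as a sum over pairs of subsets of $[N]$. The operator that defines the Jack polynomials then acts on functions of the size of the intersection. It is tridiagonal in the orthogonal polynomials of this variable, and the ratios of its off-diagonal entries are the factors of $\rho_j$.

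\subsection{Paper organization}

Section \ref{sec:def} collects the known facts that we use. Section \ref{sec:tame} proves the inversion theorem in a general graded setting. Sections \ref{sec:dunkl} and \ref{sec:jack} apply it to sums and to products. Section \ref{sec:second} computes the second moments, and Section \ref{sec:applications} proves Theorem \ref{thm:main} and gives examples.

\section{Basic definitions and notation}
\label{sec:def}

We write $\hbar\triangleq1/\theta$. Let $\A$ be the ring of complex functions of small $\hbar>0$ that have a finite limit as $\hbar\rightarrow0$. For a multi-index $m$, put $|m|\triangleq\sum_im_i$ and $m!\triangleq\prod_im_i!$.

\subsection{Dunkl operators}

For a $W$-invariant function $k$ on $\mathcal{R}$, let
\[
T_i(k)\triangleq\sum_{\alpha\in\mathcal{R}^+}k(\alpha)\,\alpha_i\,\frac{1-s_\alpha}{\alpha\cdot x},
\]
where $s_\alpha$ is the reflection in $\alpha$. These operators on $\C[x]$ are $\Lambda$-linear. The Dunkl operators $\D_i\triangleq\partial_i+T_i(\theta k+k')$ commute, and $f(\D)$ preserves $\Lambda$ if $f\in\Lambda$ \cite{Dunkl1}. When the multiplicity is nonnegative, the Dunkl bilinear form $[f,g]\triangleq(f(\D)g)(0)$ is symmetric and positive definite on real polynomials \cite{Dunkl2}, and homogeneous polynomials of different degrees are orthogonal.

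The Bessel function is invariant and satisfies $J_a(0)=1$ and $f(\D)J_a=f(a)J_a$ for $f\in\Lambda$ \cite{Opdam}. Consequently, $G_\varphi$ is the unique invariant power series such that
\begin{equation}
\label{eq:bgf}
\varphi(f)=[f,G_\varphi]\quad\text{for all }f\in\Lambda.
\end{equation}

By Chevalley's theorem, $\Lambda=\C[u_1,\ldots,u_N]$ for algebraically independent real homogeneous polynomials $u_i$. Let $I\subset\Lambda$ be the ideal that they generate.

\subsection{Jack polynomials}
\label{subsec:jack}

We use the following facts from \cite[Chapter VI]{Mac}. Let $\Lambda_{<\lambda}$ be the span of the monomial symmetric polynomials $m_\mu$ with $\mu$ strictly below $\lambda$ in the dominance order. The operator
\[
H\triangleq\hbar\sum_{i}x_i^2\partial_i^2+2\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\partial_i
\]
satisfies $Hm_\lambda\in\varepsilon_\lambda m_\lambda+\Lambda_{<\lambda}$, where
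\[
\varepsilon_\lambda\triangleq\hbar\sum_i\lambda_i(\lambda_i-1)+2\sum_i(N-i)\lambda_i.
\]
We have $P_\lambda\in m_\lambda+\Lambda_{<\lambda}$ and $HP_\lambda=\varepsilon_\lambda P_\lambda$. The coefficients of $P_\lambda$ are rational in $\theta$, $P_\lambda(1^N)>0$, and $P_{(1^p)}=e_p$.

We also use the binomial formula of \cite{OO}. There are constants $b_\mu>0$ such that
\begin{equation}
\label{eq:binomial}
\frac{P_\lambda(1^N+x)}{P_\lambda(1^N)}=\sum_\mu b_\mu P^*_\mu(\lambda)P_\mu(x)
\quad\text{and}\quad
J_y(x)=\sum_\mu b_\mu P_\mu(y)P_\mu(x).
\end{equation}
The shifted Jack polynomials $P^*_\mu$ with $|\mu|\leq n$ form a basis of the polynomials of degree at most $n$ that are symmetric in the variables $\lambda_i-\theta i$. The top homogeneous component of $P^*_\mu$ is $P_\mu$. Moreover, $P_\mu^*(\lambda)=0$ unless $\mu\subset\lambda$, and $P_\mu^*(\mu)\neq0$.

\subsection{Cumulants}

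For a linear map $\Theta$ between commutative algebras with $\Theta(1)=1$, the cumulant $C^\Theta_\ell(f_1,\ldots,f_\ell)$ is the coefficient of $s_1\cdots s_\ell$ in $\log\Theta(\exp\sum_is_if_i)$.

\begin{lemma}
\label{lemma:wick}
Let $\varphi$ be a tame law and put $\Gamma_\varphi(f,g)\triangleq\lim\theta\,C_2^\varphi(f,g)$. There is a point $r\in\C^N$, unique up to $W$, such that $\varphi(f)\rightarrow f(r)$ for all $f\in\Lambda$. We call it the \emph{center} of $\varphi$. Furthermore,
\begin{equation}
\label{eq:biderivation}
\Gamma_\varphi(fg,h)=f(r)\Gamma_\varphi(g,h)+g(r)\Gamma_\varphi(f,h),
\end{equation}
and
\begin{equation}
\label{eq:wick}
\lim_{\theta\rightarrow\infty}\theta^{\ell/2}\,\varphi\left(\prod_{i=1}^\ell(f_i-\varphi(f_i))\right)=\sum_{\pi}\prod_{\{i,j\}\in\pi}\Gamma_\varphi(f_i,f_j),
\end{equation}
where $\pi$ runs over the perfect matchings of $[\ell]$. If $\varphi=\E_{a*b}$, then \eqref{eq:wick} also holds with $f_i(r)$ in place of $\varphi(f_i)$.
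\end{lemma}

\begin{proof}
Since $C_2^\varphi\rightarrow0$, the limit of $\varphi$ is a character of $\Lambda$, and the characters of $\Lambda$ are the evaluations at $W$-orbits. Equation \eqref{eq:biderivation} follows from
\[
C_2^\varphi(fg,h)=C_3^\varphi(f,g,h)+\varphi(f)C_2^\varphi(g,h)+\varphi(g)C_2^\varphi(f,h).
\]
The $\ell$th cumulants of the elements $\sqrt{\theta}(f_i-\varphi(f_i))$ are $O(\theta^{1-\ell/2})$ for $\ell\geq3$, so the moment-cumulant formula gives \eqref{eq:wick}. Finally, $\E_{a*b}[f]$ is rational in $\theta$, by \eqref{eq:bgf} for sums and by Subsection \ref{subsec:jack} for products. It therefore differs from its limit by $O(1/\theta)$.
\end{proof}

\section{Tame maps between graded rings}
\label{sec:tame}

The condition below is a form of the small cumulant property used in \cite{DF}.

\begin{definition}
Let $A=\C[x_1,\ldots,x_N]$, let $B$ be $\C$ or a polynomial ring, and let $\Theta:A\rightarrow B$ be a linear map, depending on $\hbar$, with $\Theta(1)=1$. Its \emph{cumulant series} is
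\[
K_\Theta(t)\triangleq\hbar\log\Theta\big(e^{t\cdot x/\hbar}\big)\in B[[t_1,\ldots,t_N]].
\]
The map $\Theta$ is \emph{tame} if every coefficient of $K_\Theta$ lies in $B\otimes\A$.
\end{definition}

Recall that an operator $P$ on a commutative algebra has \emph{order at most $j$} if any $j+1$ successive commutators of $P$ with multiplication operators give zero. Call an operator \emph{semiclassical} if it is a finite sum $\sum_j\hbar^jP_j$ with $P_j$ of order at most $j$. The next lemma is the usual WKB argument.

\begin{lemma}
\label{lemma:wkb}
Let $B$ be a polynomial ring over $\C[\hbar]$, or a ring of power series over such a ring. Let $O_1,\ldots,O_\ell$ be $\C[\hbar]$-linear semiclassical operators on $B$. Then the coefficients of
\[
Y(s)\triangleq\hbar\log\left(\exp\left(\hbar^{-1}\textstyle\sum_is_iO_i\right)1\right)\in B[\hbar^{-1}][[s]]
\]
lie in $B$.
\end{lemma}

\begin{proof}
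Applying $\hbar\sum_is_i\partial_{s_i}$ to $e^{Y/\hbar}$ gives
\[
\sum_is_i\partial_{s_i}Y=\sum_is_i\,e^{-Y/\hbar}O_i\,e^{Y/\hbar}.
\]
If $P$ has order at most $j$, then
\[
e^{-Y/\hbar}\,\hbar^jP\,e^{Y/\hbar}=\sum_{l=0}^j\frac{\hbar^{j-l}}{l!}\,[\cdots[P,Y],\ldots,Y]\,1,
\]
with $l$ commutators in the $l$th term. No negative power of $\hbar$ appears. The terms of degree $n$ in $s$ on the right hand side of the first equation involve only the terms of $Y$ of degree less than $n$. The lemma follows by induction on $n$.
\end{proof}

\begin{lemma}
\label{lemma:universal}
For $f_1,\ldots,f_\ell\in A$, the quantity $\hbar^{1-\ell}C_\ell^\Theta(f_1,\ldots,f_\ell)$ is a polynomial in $\hbar$ and the coefficients of $K_\Theta$. This polynomial does not depend on $\Theta$.
\end{lemma}

\begin{proof}
We have $\Theta(f)=f(\hbar\partial_t)e^{K_\Theta/\hbar}|_{t=0}$. Let $K(t)$ be a series without constant term whose coefficients are indeterminates. The operators
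\[
O_i\triangleq e^{-K/\hbar}f_i(\hbar\partial_t)e^{K/\hbar}=f_i(\hbar\partial_t+\partial_tK)
\]
are semiclassical. Apply Lemma \ref{lemma:wkb}, set $t=0$, and substitute $K=K_\Theta$. This turns $Y(s)$ into $\hbar\log\Theta(\exp\sum_is_if_i/\hbar)$, and it remains to take the coefficient of $s_1\cdots s_\ell$.
\end{proof}

In particular, a law on $\Lambda=\C[u_1,\ldots,u_N]$ is tame as a map if and only if it satisfies condition (b) of Theorem \ref{thm:equivalence}.

\begin{lemma}
\label{lemma:composition}
Let $\Theta:A\rightarrow B$ be tame, and let $\Phi$ be a linear map from $B$ to $\C$ or to a polynomial ring, with $\Phi(1)=1$. Each coefficient of $K_{\Phi\circ\Theta}$ is a polynomial over $\A$ in the coefficients of $K_\Phi$, and this polynomial does not depend on $\Phi$. Hence a composition of tame maps is tame.
\end{lemma}

\begin{proof}
We have
\begin{equation}
\label{eq:expansion}
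K_{\Phi\circ\Theta}=\hbar\log\Phi\big(e^{K_\Theta/\hbar}\big)=\sum_{\ell\geq1}\frac{\hbar^{1-\ell}}{\ell!}\,C^\Phi_\ell(K_\Theta,\ldots,K_\Theta).
\end{equation}
Since $K_\Theta$ has no constant term, finitely many $\ell$ contribute to each coefficient. Expand by multilinearity and apply Lemma \ref{lemma:universal}.
\end{proof}

Now suppose that $B=\C[y_1,\ldots,y_N]$ and that $x_i$ and $y_i$ both have degree $d_i\geq1$. Put $\wt(m)\triangleq\sum_id_im_i$. For a degree-preserving map $\Theta:A\rightarrow B$ and $d\geq1$, define the square matrix
\[
\mathsf{M}^d_{mn}\triangleq\hbar^{|n|-|m|}\,[y^n]\Theta(x^m),\qquad\wt(m)=\wt(n)=d.
\]

\begin{theorem}
\label{thm:inversion}
Let $\Theta$ be tame and degree-preserving. Then the entries of $\mathsf{M}^d$ lie in $\A$. Suppose that $\lim_{\hbar\rightarrow0}\mathsf{M}^d$ is invertible for all $d\geq1$. Then a functional $\varphi:B\rightarrow\C$ with $\varphi(1)=1$ is tame if and only if $\varphi\circ\Theta$ is tame.
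\end{theorem}

\begin{proof}
Let $K_n$ and $K'_m$ be the coefficients of $K_\varphi$ and $K_{\varphi\circ\Theta}$. By Lemma \ref{lemma:composition}, $K'_m$ is a polynomial over $\A$ in the $K_n$. Precomposing $\varphi$ with the substitution $y_i\mapsto\tau^{d_i}y_i$ multiplies $K_n$ by $\tau^{\wt(n)}$ and $K_m'$ by $\tau^{\wt(m)}$. The polynomial is therefore weighted homogeneous. For $\wt(m)=d$, this gives
\begin{equation}
\label{eq:triangular}
K'_m=\sum_{\wt(n)=d}\gamma_{mn}K_n+\big(\text{a polynomial over $\A$ in the $K_n$ with $\wt(n)<d$}\big),
\end{equation}
where $\gamma_{mn}\in\A$.

To compute $\gamma_{mn}$, choose $\varphi$ so that $K_\varphi(t)=t^n$. Then $\varphi(y^n)=\hbar^{|n|-1}n!$, and $\varphi$ vanishes on all other monomials of degrees $1,\ldots,d$. It follows that $\varphi\circ\Theta$ vanishes in degrees $1,\ldots,d-1$, so
\[
\gamma_{mn}=K_m'=\frac{\hbar^{1-|m|}}{m!}\,\varphi(\Theta(x^m))=\frac{n!}{m!}\,\mathsf{M}^d_{mn}.
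\]
This proves the first claim.

If $\varphi$ is tame, then $\varphi\circ\Theta$ is tame by Lemma \ref{lemma:composition}. For the converse, the hypothesis shows that the matrix $(\gamma_{mn})$ is invertible over $\A$. If all $K_m'$ lie in $\A$, then \eqref{eq:triangular} and induction on $d$ show that all $K_n$ lie in $\A$.
\end{proof}

\section{Leading order terms for the Dunkl bilinear form at low temperature}
\label{sec:dunkl}

Define
\[
\nabla_i\triangleq\hbar\D_i=T_i(k)+\hbar\,T_i(k')+\hbar\,\partial_i
\quad\text{and}\quad
\pair{f,g}\triangleq(f(\nabla)g)(0).
\]
The pairing $\pair{f,g}$ is a polynomial in $\hbar$, and we denote its coefficient of $\hbar^j$ by $\pair{f,g}_j$. On homogeneous polynomials of degree $d$, it equals $\hbar^d[f,g]$. Thus it is symmetric, and $\pair{\cdot,\cdot}_0$ is positive semidefinite on real polynomials.

\subsection{The matrix of leading order terms}

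\begin{lemma}
\label{lemma:positive}
The matrix $(\pair{u_i,u_j}_1)_{i,j\in[N]}$ is positive definite.
\end{lemma}

\begin{proof}
Let $\mathcal{I}$ be the ideal of $\C[x]$ generated by $I$. We first show that a homogeneous polynomial $g$ in the radical of $\pair{\cdot,\cdot}_0$ lies in $\mathcal{I}$, by induction on its degree $d$. The case $d=0$ holds because $\pair{1,1}_0=1$.

Suppose $d\geq1$. Since $\pair{f,T_i(k)g}_0=\pair{x_if,g}_0=0$ for all $f$, the inductive hypothesis gives $T_i(k)g\in\mathcal{I}$. Hence
\[
Lg\triangleq\sum_{\alpha\in\mathcal{R}^+}k(\alpha)(1-s_\alpha)g=\sum_ix_iT_i(k)g\in\mathcal{I}.
\]
Equip the degree $d$ component of $\C[x]/\mathcal{I}$ with a $W$-invariant inner product. Each $1-s_\alpha$ is positive semidefinite and $k>0$, so the kernel of $L$ consists of $W$-invariant classes. Such a class is represented by an element of $I$, so it is zero. Thus $g\in\mathcal{I}$.

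Generators of different degrees are orthogonal, so it suffices to consider a nonzero real linear combination $v$ of generators of the same degree $d$. Since $v$ is invariant, $\nabla_iv=\hbar\,\partial_iv$. By Euler's identity,
\[
d\pair{v,v}=\sum_i\pair{x_i\partial_iv,v}=\hbar\sum_i\pair{\partial_iv,\partial_iv}.
\]
Therefore $d\pair{v,v}_1=\sum_i\pair{\partial_iv,\partial_iv}_0\geq0$. If this vanishes, then every $\partial_iv$ lies in the radical, and hence in $\mathcal{I}$. Euler's identity then gives $v=\sum_jg_ju_j$ with $g_j(0)=0$. Averaging over $W$ gives $v\in I^2$, which contradicts the algebraic independence of the $u_j$.
\end{proof}

After a real linear change among the generators of each degree, we assume from now on that $\pair{u_i,u_j}_1=\mathbf{1}\{i=j\}$.

\begin{theorem}
\label{thm:leadingorder}
For all multi-indices $m$ and $n$, the polynomial $\pair{u^m,u^n}$ is divisible by $\hbar^{|m|}$. If $|n|\geq|m|$, then
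\[
\pair{u^m,u^n}=\hbar^{|m|}\big(m!\,\mathbf{1}\{m=n\}+O(\hbar)\big).
\]
\end{theorem}

\begin{proof}
Consider $u_i(\nabla)$ as an operator on $\Lambda$ and expand it in powers of $\hbar$. Every coefficient annihilates $1$. The coefficient of $\hbar^0$ is $\Lambda$-linear, so it is zero. The coefficient $\delta_i$ of $\hbar^1$ is a sum of words that contain at most one derivative, with all other factors $\Lambda$-linear. It has order at most one and annihilates $1$, so it is a derivation of $\Lambda$. Hence
\[
\pair{u^m,u^n}=\hbar^{|m|}\Big(\big(\delta_1^{m_1}\cdots\delta_N^{m_N}u^n\big)(0)+O(\hbar)\Big).
\]
Expand by the Leibniz rule. A term vanishes at $0$ unless each of the $|n|$ factors of $u^n$ receives one of the $|m|$ derivations. This is impossible if $|n|>|m|$. If $|n|=|m|$, each factor receives exactly one. Since $(\delta_iu_j)(0)=\pair{u_i,u_j}_1=\mathbf{1}\{i=j\}$, the sum is $m!\,\mathbf{1}\{m=n\}$.
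\end{proof}

\subsection{Proof of parts (A) and (B) of Theorem \ref{thm:equivalence}}
\label{subsec:equivalence}

Give $y_i$ the degree of $u_i$, and define the degree-preserving map $\Theta:\Lambda\rightarrow\C[y]$ by
\[
\Theta(f)\triangleq\pair{f,e^{y\cdot u/\hbar}}=\sum_n\frac{\pair{f,u^n}}{\hbar^{|n|}\,n!}\,y^n.
\]

We first show that $\Theta$ is tame. Since $y\cdot u$ is invariant,
\[
\nabla_i^y\triangleq e^{-y\cdot u/\hbar}\,\nabla_i\,e^{y\cdot u/\hbar}=\Big(T_i(k)+\hbar T_i(k')+\sum_jy_j\,\partial_iu_j\Big)+\hbar\,\partial_i.
\]
The operator in parentheses is $\Lambda[y,\hbar]$-linear, and so is the commutator of $\partial_i$ with an element of $\Lambda[y,\hbar]$. The operator $O_i\triangleq u_i(\nabla^y)$ preserves $\Lambda[y,\hbar]$. Expand it into words and compose each word with the averaging over $W$, which is $\Lambda$-linear. A word with $j$ factors $\hbar\,\partial$ becomes $\hbar^j$ times an operator of order at most $j$ on $\Lambda[y,\hbar]$. So $O_i$ is semiclassical. Because $\Theta(f)=(f(\nabla^y)1)|_{x=0}$, Lemma \ref{lemma:wkb} shows that the coefficients of $K_\Theta$ lie in $\C[y,\hbar]$.

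For this map, $\mathsf{M}^d_{mn}=\hbar^{-|m|}\pair{u^m,u^n}/n!$. By Theorem \ref{thm:leadingorder}, the limit of $\mathsf{M}^d$ is unitriangular when the indices are ordered by $|m|$. Thus Theorem \ref{thm:inversion} applies.

Let $\varphi$ be a law and write $G_\varphi(x/\hbar)=\sum_nF_nu^n$. By \eqref{eq:bgf}, $\varphi(f)=\sum_nF_n\pair{f,u^n}$. So $\varphi=\tilde\varphi\circ\Theta$, where $\tilde\varphi(y^n)\triangleq\hbar^{|n|}n!\,F_n$. Moreover,
\[
K_{\tilde\varphi}(u_1,\ldots,u_N)=\hbar\log G_\varphi(x/\hbar).
\]
Condition (a) says that $\tilde\varphi$ is tame and condition (b) says that $\tilde\varphi\circ\Theta$ is tame. This proves (A). Condition (a) is preserved when Bessel generating functions are multiplied, which proves (B). \qed

\subsection{The center and the covariance of a sum}

Evaluation at $a\in\C^N$ is tame, so $S^\hbar_a(x)\triangleq\hbar\log J_a(x/\hbar)$ converges coefficientwise. Its coefficient of $u^n$ is a homogeneous invariant polynomial in $a$ of degree $\wt(n)$. Hence there are $\kappa_i\in\Lambda$ and $Q_{ij}=Q_{ji}\in\Lambda$ such that
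\[
\lim_{\hbar\rightarrow0}S^\hbar_a\equiv\sum_i\kappa_i(a)\,u_i+\frac12\sum_{i,j}Q_{ij}(a)\,u_iu_j\pmod{I^3}.
\]
Taking $|m|=1$ in \eqref{eq:triangular} and using Theorem \ref{thm:leadingorder} shows that $u_i-\kappa_i\in I^2$. Thus $\kappa_1,\ldots,\kappa_N$ are free generators of $\Lambda$. In type A they are multiples of the finite free cumulants of \cite{AP}.

\begin{corollary}
\label{cor:general}
Let $\varphi$ and $\psi$ be tame laws with centers $a$ and $b$. Then $\varphi\boxplus\psi$ satisfies \eqref{eq:wick}. Its center $r$ is determined by $\kappa_i(r)=\kappa_i(a)+\kappa_i(b)$ for $i\in[N]$, and its covariance is determined by \eqref{eq:biderivation} and
\[
\Gamma_{\varphi\boxplus\psi}(\kappa_i,\kappa_j)=\Gamma_\varphi(\kappa_i,\kappa_j)+\Gamma_\psi(\kappa_i,\kappa_j)+Q_{ij}(a)+Q_{ij}(b)-Q_{ij}(r).
\]
\end{corollary}

\begin{proof}
We have $G_\varphi(x/\hbar)=\varphi(\exp(S^\hbar_c(x)/\hbar))$, where $\varphi$ acts on $c$. Expand the logarithm in cumulants as in \eqref{eq:expansion}. The $\ell$th term converges and lies in $I^\ell$ as a series in $x$. Therefore, modulo $I^3$,
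\[
\lim_{\hbar\rightarrow0}\hbar\log G_\varphi(x/\hbar)\equiv\sum_i\kappa_i(a)u_i+\frac12\sum_{i,j}\big(Q_{ij}(a)+\Gamma_\varphi(\kappa_i,\kappa_j)\big)u_iu_j.
\]
The same formula holds for $\psi$ and for the tame law $\varphi\boxplus\psi$. The left hand side is additive, so comparing coefficients finishes the proof.
\end{proof}

\section{Leading order terms for the Jack polynomials}
\label{sec:jack}

In this section we work in type A and use the generators $e_1,\ldots,e_N$ of $\Lambda$. For a multi-index $m$, let $\lambda(m)$ be the partition with parts $\lambda(m)_i=m_i+\cdots+m_N$, and abbreviate $P_m\triangleq P_{\lambda(m)}$ and $\Lambda_{<m}\triangleq\Lambda_{<\lambda(m)}$. The monomials $e^n$ with $\lambda(n)<\lambda(m)$ form a basis of $\Lambda_{<m}$. Also,
\begin{equation}
\label{eq:products}
P_{m^{(1)}}\cdots P_{m^{(l)}}\in e^m+\Lambda_{<m}\quad\text{if }m^{(1)}+\cdots+m^{(l)}=m.
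\end{equation}
Give $y_p$ degree $p$, and let $\Omega:\C[y]\rightarrow\Lambda$ be the linear map with $\Omega(y^m)=P_m$.

\subsection{The Jack basis is tame}

The next statement is a case of the strong factorization theorem of Do{\l}\k{e}ga and F\'eray \cite{DF}. We include a short proof in our notation. Like theirs, it uses the triangularity of $H$.

\begin{proposition}
\label{prop:jack}
The map $\Omega$ is tame.
\end{proposition}

\begin{proof}
Write $K\triangleq K_\Omega=\sum_mK_mt^m$. If $|m|=1$, then $K_m=e^m$. Suppose $|m|\geq2$. Then $K_m$ is a linear combination of the products in \eqref{eq:products}. If every $P_{n}$ is replaced by $e^n$, this combination becomes the coefficient of $t^m$ in $\hbar\log\exp(t\cdot e/\hbar)$, which is zero. Hence $K_m\in\Lambda_{<m}$.

Let $\vartheta_i\triangleq\sum_{p\geq i}t_p\partial_{t_p}$ and $\mathcal{E}\triangleq\hbar\sum_i\vartheta_i(\vartheta_i-1)+2\sum_i(N-i)\vartheta_i$, so that $\mathcal{E}t^m=\varepsilon_{\lambda(m)}t^m$. Since $e^{K/\hbar}=\sum_mP_mt^m/(\hbar^{|m|}m!)$, we have $He^{K/\hbar}=\mathcal{E}e^{K/\hbar}$. This is equivalent to
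\[
(H-\mathcal{E})K=\sum_i\big((\vartheta_iK)^2-(x_i\partial_iK)^2\big).
\]
Assume by induction that $K_n\in\Lambda\otimes\A$ whenever $|n|<|m|$. Taking the coefficient of $t^m$ shows that $(H-\varepsilon_{\lambda(m)})K_m\in\Lambda\otimes\A$.

On $\Lambda_{<m}$, the operator $H-\varepsilon_{\lambda(m)}$ is given by a triangular matrix that is polynomial in $\hbar$. The quantity $\sum_i(N-i)\lambda_i=\sum_{j<N}(\lambda_1+\cdots+\lambda_j)$ is strictly increasing in the dominance order, so the diagonal entries are nonzero at $\hbar=0$. The inverse matrix therefore has entries in $\A$, and $K_m\in\Lambda\otimes\A$.
\end{proof}

\subsection{Proof of part (C) of Theorem \ref{thm:equivalence}}
\label{subsec:product}

For a tame law $\psi$, define $\Delta_\psi:\C[y]\rightarrow\C[y]$ by $\Delta_\psi(y^m)\triangleq\psi(P_m)y^m$. Its cumulant series is $K_{\psi\circ\Omega}(t_1y_1,\ldots,t_Ny_N)$. So $\Delta_\psi$ is tame by Proposition \ref{prop:jack} and Lemma \ref{lemma:composition}. Write $\Delta_1$ for this map when $\psi$ is the evaluation at $1^N$. The definition of the product says that
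\[
(\varphi\boxtimes\psi)\circ\Omega\circ\Delta_1=\varphi\circ\Omega\circ\Delta_\psi,
\]
and the right hand side is tame.

The matrices $\mathsf{M}^d$ of $\Delta_1$ are diagonal with entries $P_m(1^N)$. The functional $y^m\mapsto P_m(1^N)$ is tame, so its limit is multiplicative, and these entries converge to $\prod_p\binom{N}{p}^{m_p}\neq0$. The matrices $\mathsf{M}^d$ of $\Omega$ are unitriangular by \eqref{eq:products}, so their limits are invertible as well. Two applications of Theorem \ref{thm:inversion} show that $\varphi\boxtimes\psi$ is tame. \qed

\section{Computing the second moments with combinatorics}
\label{sec:second}

We continue in type A, now with $\theta>0$ fixed. Fix $0\leq q\leq p\leq N$ and put $n\triangleq p+q$. In this section, $S$ and $S'$ denote subsets of $[N]$ of sizes $p$ and $q$, and $d$ denotes $|S\cap S'|$. Thus $d$ ranges over the integers from $d_0\triangleq\max(0,n-N)$ to $q$. Let $\mathcal{F}$ be the space of real functions of $d$. For $E,F\in\mathcal{F}$, define
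\[
(E,F)\triangleq\sum_{S,S'}E(d)F(d)=\sum_d\omega(d)E(d)F(d),\qquad\omega(d)\triangleq\frac{N!}{d!\,(p-d)!\,(q-d)!\,(N-n+d)!}.
\]
Let $\mathsf{m}_d$ be the monomial symmetric polynomial of the partition $(2^d,1^{n-2d})$, and define
\[
\widehat{E}(x)\triangleq\sum_{S,S'}E(d)\prod_{i\in S}x_i\prod_{i\in S'}x_i=\sum_dE(d)\binom{n-2d}{p-d}\mathsf{m}_d(x).
\]
The map $E\mapsto\widehat{E}$ identifies $\mathcal{F}$ with the span of the Jack polynomials of these partitions, and $\widehat{1}=e_pe_q$.

\subsection{A tridiagonal operator}

\begin{lemma}
\label{lemma:operator}
For $E\in\mathcal{F}$, put
\[
(\mathsf{A}E)(d)\triangleq\hbar\,d\,E(d)+(p-d)(q-d)\big(E(d+1)-E(d)\big).
\]
There is a constant $\varepsilon$ such that $H\widehat{E}=2\,\widehat{\mathsf{A}E}+\varepsilon\widehat{E}$ for all $E\in\mathcal{F}$.
\end{lemma}

\begin{proof}
The first order part of $H$ is the sum over $i<j$ of $2(x_i^2\partial_i-x_j^2\partial_j)/(x_i-x_j)$. This operator maps $x_i^2+x_j^2$ to $4(x_i^2+x_j^2)+4x_ix_j$. It acts by a scalar on every other monomial symmetric polynomial in $x_i,x_j$ with exponents at most two. A monomial of $\mathsf{m}_{d-1}$ has $\binom{n-2d+2}{2}$ pairs of variables with exponent one. Hence, with $\mathsf{m}_{d_0-1}=0$,
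\[
H\mathsf{m}_d=\varepsilon_d\,\mathsf{m}_d+2(n-2d+2)(n-2d+1)\,\mathsf{m}_{d-1},
\]
where
\begin{equation}
\label{eq:eigenvalue}
\varepsilon_d\triangleq\varepsilon_{(2^d,1^{n-2d})}=2\hbar d+2d(n-d)+n(2N-1-n).
\end{equation}
The lemma now follows from $d(n-d)=pq-(p-d)(q-d)$ and
\[
(n-2d)(n-2d-1)\binom{n-2d-2}{p-d-1}=(p-d)(q-d)\binom{n-2d}{p-d}.\qedhere
\]
\end{proof}

Put $j_{\max}\triangleq q-d_0=\min(q,N-p)$. Let $\pi_0,\ldots,\pi_{j_{\max}}$ be the orthonormal polynomials in $d$ for $(\cdot,\cdot)$, with leading coefficients $\varkappa_j>0$. These are Hahn polynomials.

\begin{lemma}
\label{lemma:tridiagonal}
The operator $\mathsf{A}$ is tridiagonal in the basis $(\pi_j)$, and for $j<j_{\max}$,
\[
\rho_j(\theta)\,(\mathsf{A}\pi_j,\pi_{j+1})=\rho_{j+1}(\theta)\,(\mathsf{A}\pi_{j+1},\pi_j).
\]
\end{lemma}

\begin{proof}
We have $\omega(d)(p-d)(q-d)=\omega(d+1)(d+1)(N-n+d+1)$. Summation by parts shows that the adjoint of $\mathsf{A}$ is
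\[
(\mathsf{A}^*E)(d)=\big((\hbar+N)d-pq\big)E(d)+d(N-n+d)\big(E(d-1)-E(d)\big).
\]
There are no boundary terms, because $(p-d)(q-d)$ vanishes at $d=q$ and $d(N-n+d)$ vanishes at $d=d_0$. Up to terms of degree at most $j$,
\[
\mathsf{A}\,d^j=(\hbar+j)\,d^{j+1}\quad\text{and}\quad\mathsf{A}^*d^j=(\hbar+N-j)\,d^{j+1}.
\]
Both operators raise the degree by at most one, so $\mathsf{A}$ is tridiagonal. Furthermore,
\[
(\mathsf{A}\pi_j,\pi_{j+1})=(\hbar+j)\frac{\varkappa_j}{\varkappa_{j+1}}
\quad\text{and}\quad
(\pi_{j+1},\mathsf{A}^*\pi_j)=(\hbar+N-j)\frac{\varkappa_j}{\varkappa_{j+1}}.
\]
Since $\rho_{j+1}/\rho_j=(\hbar+j)/(\hbar+N-j)$, the result follows.
\end{proof}

\begin{proposition}
\label{prop:hahn}
For all $a,b\in\C^N$,
\[
\E_{a\boxtimes b}[e_p(c)e_q(c)]=\sum_{j=0}^{j_{\max}}\rho_j(\theta)\,\widehat{\pi}_j(a)\,\widehat{\pi}_j(b).
\]
\end{proposition}

\begin{proof}
Let $X(a,b)$ be the right hand side. By Lemmas \ref{lemma:operator} and \ref{lemma:tridiagonal}, applying $H$ to $X$ in the variable $a$ gives the same result as applying it in the variable $b$. The eigenvalues \eqref{eq:eigenvalue} are strictly increasing for $d\leq n/2$. Therefore $X=\sum_\lambda x_\lambda P_\lambda(a)P_\lambda(b)$ for some constants $x_\lambda$.

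Next, $\widehat{\pi}_j(1^N)=(\pi_j,1)$ vanishes for $j\geq1$, so $X(a,1^N)=e_p(a)e_q(a)$. That is, $e_pe_q=\sum_\lambda x_\lambda P_\lambda(1^N)P_\lambda$. Applying $\E_{a\boxtimes b}$ to this expansion gives $X(a,b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second} for products}
\label{subsec:secondproduct}

We express $\pi_j$ through matchings, as in the theory of the Johnson scheme \cite{Del}. For $M\in\M_j$ and $U\subset[N]$, put
\[
V_M(x)\triangleq\prod_{\{i<i'\}\in M}(x_i-x_{i'}),
\]
and let $\sigma_M(U)$ be the value of $V_M$ at the indicator vector of $U$. The sum
\[
E_j\triangleq\sum_{M\in\M_j}\sigma_M(S)\,\sigma_M(S')
\]
is invariant under permutations of $[N]$, so it is an element of $\mathcal{F}$.

\begin{lemma}
\label{lemma:matchings}
For $j\leq j_{\max}$, the function $E_j$ is a multiple of $\pi_j$. Moreover,
\[
\widehat{E}_j(a)=\sum_{M\in\M_j}w_M(a)\,e_{p-j}(a^M)\,e_{q-j}(a^M)
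\]
and
\[
(E_j,E_j)=\frac{N!\,(N-j+1)!}{j!\,(N-2j)!\,(N-2j+1)!}\binom{N-2j}{p-j}\binom{N-2j}{q-j}.
\]
\end{lemma}

\begin{proof}
Fix $S'$. Then $E_j$ is a polynomial of degree at most $j$ in the indicators $\mathbf{1}\{i\in S\}$. Averaging a monomial $\mathbf{1}\{U\subset S\}$ over the stabilizer of $S'$ gives a multiple of $\binom{d}{|U\cap S'|}\binom{p-d}{|U\setminus S'|}$. Hence $E_j$ is a polynomial in $d$ of degree at most $j$.

For $l<j$, the function $d^l$ is a combination of monomials $\mathbf{1}\{U\subset S\}$ with $|U|<j$. Such a set $U$ misses some pair of $M$, and transposing this pair changes the sign of $\sigma_M(S)$. So $(E_j,d^l)=0$, and $E_j$ is a multiple of $\pi_j$. The formula for $\widehat{E}_j$ follows from $\sum_S\sigma_M(S)\prod_{i\in S}a_i=V_M(a)\,e_{p-j}(a^M)$.

For the norm, let $B_p$ be the matrix $\big(\sum_S\sigma_M(S)\sigma_{M'}(S)\big)_{M,M'\in\M_j}$ and define $B_q$ in the same way. Then $(E_j,E_j)=\tr(B_pB_q)$. The symmetric group acts on $\R^{\M_j}$ by signed permutations so that the map $M\mapsto V_M$ is equivariant. The image of this map is the irreducible Specht module of shape $(N-j,j)$, see \cite{James}. Its dimension is
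\[
\binom{N}{j}-\binom{N}{j-1}=\frac{N!\,(N-2j+1)}{j!\,(N-j+1)!}.
\]
The symmetric matrices $B_p$ and $B_q$ commute with the action and vanish on the kernel of the map. By Schur's lemma, they are scalars on the orthogonal complement of the kernel. Thus $\tr(B_pB_q)$ is $\tr(B_p)\tr(B_q)$ divided by the dimension. Finally,
\[
\tr(B_p)=|\M_j|\,2^j\binom{N-2j}{p-j}=\frac{N!}{j!\,(N-2j)!}\binom{N-2j}{p-j},
\]
and similarly for $B_q$.
\end{proof}

Let $\zeta_j$ be the coefficient of $\mathcal{K}_j^*$ in Theorem \ref{thm:second}. For $M,M'\in\M_j$, put
\[
g_i(M,M')\triangleq\binom{N-2j}{i}^{-1}e_i(a^M)\,e_i(b^{M'})
\]
if $0\leq i\leq N-2j$, and $g_i(M,M')\triangleq0$ otherwise. Proposition \ref{prop:hahn} and Lemma \ref{lemma:matchings} give
\begin{equation}
\label{eq:coefficients}
\E_{a\boxtimes b}[e_p(c)e_q(c)]=\sum_{j=0}^{\lfloor N/2\rfloor}\zeta_j\sum_{M,M'\in\M_j}w_M(a)\,w_{M'}(b)\,g_{p-j}(M,M')\,g_{q-j}(M,M'),
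\end{equation}
since the terms with $j>j_{\max}$ vanish. Both sides are symmetric in $p$ and $q$. Multiply by $(-1)^{p+q}z^{N-p}z'^{\,N-q}$ and sum over $0\leq p,q\leq N$. As
\[
\sum_p(-1)^pz^{N-p}\,g_{p-j}(M,M')=(-z)^jR^\boxtimes_{M,M'}(z),
\]
we obtain Theorem \ref{thm:second} for $*=\boxtimes$. \qed

\subsection{Proof of Theorem \ref{thm:second} for sums}
\label{subsec:secondsum}

Addition is a limit of multiplication, see \cite{GM}. We check this in the form that we need.

\begin{lemma}
\label{lemma:limit}
For $f\in\Lambda$ and $a,b\in\C^N$,
\[
\lim_{\epsilon\rightarrow0}\E_{(1^N+\epsilon a)\boxtimes(1^N+\epsilon b)}\left[f\left(\frac{c-1^N}{\epsilon}\right)\right]=\E_{a\boxplus b}[f(c)].
\]
\end{lemma}

\begin{proof}
The quantity $\E_{(1^N+a)\boxtimes(1^N+b)}[f(c-1^N)]$ is a polynomial in $(a,b)$. Let $\psi_l(f)$ be its homogeneous component of degree $l$. By the definition of the product and \eqref{eq:binomial}, for every partition $\lambda$,
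\[
\sum_\mu b_\mu P^*_\mu(\lambda)\,\psi_l(P_\mu)=\sum_{|\mu|+|\nu|=l}b_\mu b_\nu P^*_\mu(\lambda)P^*_\nu(\lambda)P_\mu(a)P_\nu(b).
\]
The right hand side is a combination of the $P_\mu^*(\lambda)$ with $|\mu|\leq l$. By the vanishing property, a function on partitions has only one expansion in the $P^*_\mu$. Hence $\psi_l(P_\mu)=0$ for $|\mu|>l$.

Comparing the terms of degree $l$ in $\lambda$ shows that $\sum_{|\mu|=l}b_\mu P_\mu(x)\psi_l(P_\mu)$ is the component of degree $l$ of $J_a(x)J_b(x)$. By \eqref{eq:binomial}, this means that $\psi_l(P_\mu)=\E_{a\boxplus b}[P_\mu(c)]$ for $|\mu|=l$. The lemma follows for $f=P_\mu$, and hence for all $f$.
\end{proof}

In the identity for products, replace $a$, $b$, $z$, and $z'$ by $1^N+\epsilon a$, $1^N+\epsilon b$, $1+\epsilon z$, and $1+\epsilon z'$, and divide by $\epsilon^{2N}$. By Lemma \ref{lemma:limit}, the left hand side tends to $\E_{a\boxplus b}[\chi_c(z)\chi_c(z')]$.

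On the right hand side, $\eta_\boxtimes\rightarrow1$, and the weights $w_Mw_{M'}$ contribute $\epsilon^{4j}$. By \eqref{eq:mean} and Lemma \ref{lemma:limit} in $N-2j$ variables, each factor $\epsilon^{-(N-2j)}R^\boxtimes_{M,M'}$ tends to $R^\boxplus_{M,M'}$; this is immediate if $N-2j\leq1$. We obtain Theorem \ref{thm:second} for $*=\boxplus$. \qed

\section{Applications}
\label{sec:applications}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:mainproof}

(A): By Theorem \ref{thm:equivalence}, the law $\varphi\triangleq\E_{a*b}$ is tame. By \eqref{eq:mean}, its center is $r$. For $j\geq1$,
\[
\lim_{\theta\rightarrow\infty}\theta\,\rho_j(\theta)=\frac{(j-1)!\,(N-j)!}{N!}.
\]
Theorem \ref{thm:second} therefore gives $\Gamma_\varphi(\chi_c(z),\chi_c(z'))=\Gamma(z,z')$.

By \eqref{eq:Kj} and \eqref{eq:Gamma}, $\Gamma$ is a finite sum of terms $F(z)F(z')$ with $F$ a real polynomial. Define $\xi$ to be the sum of these polynomials $F$, multiplied by independent standard Gaussians. The claim now follows from Lemma \ref{lemma:wick} and Wick's formula.

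\medskip
\noindent(B): The map $\chi\mapsto\chi*\chi_b$ is an affine bijection of the real monic polynomials of degree $N$. Indeed, it is unitriangular on the coefficients if $*=\boxplus$, and diagonal with positive entries if $*=\boxtimes$. Since the entries of $a$ are distinct, all polynomials near $\chi_a$ have real roots, which are positive if $*=\boxtimes$. By the theorems of Walsh and Szeg\H{o}, all polynomials near $\chi_r$ then have real roots. This is possible only if the roots of $\chi_r$ are simple.

Next we compute the rank. Let $\mathcal{P}$ be the space of real polynomials of degree at most $N-2$ if $*=\boxplus$, and $z$ times this space if $*=\boxtimes$. Every polynomial $F$ from part (A) lies in $\mathcal{P}$. Choose $M'\in\M_1$ with $w_{M'}(b)\neq0$. The polynomials $\chi_{a^M}$ with $M=\{\{1,i\}\}$ and $2\leq i\leq N$ are multiples of the Lagrange basis at the points $a_2,\ldots,a_N$, and they have $w_M(a)\neq0$. Convolution with $\chi_{b^{M'}}$ extends to a linear bijection of the polynomials of degree at most $N-2$, for the same reason as above. So the polynomials $F$ with $j=1$ already span $\mathcal{P}$. Evaluation at $r_1,\ldots,r_N$ is injective on $\mathcal{P}$. Hence $\Sigma$ is positive semidefinite of rank $\dim\mathcal{P}=N-1$.

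The symmetric polynomials $h_i(c)\triangleq\chi_c(r_i)$ for $i\in[N]$ generate $\Lambda$, and $\partial_jh_i(r)=-\chi_r'(r_i)\mathbf{1}\{i=j\}$. The bilinear forms $\Gamma_\varphi(f,g)$ and $\sum_{i,j}\partial_if(r)\,\Sigma_{ij}\,\partial_jg(r)$ are symmetric, satisfy \eqref{eq:biderivation}, and agree on these generators. They are therefore equal, and Lemma \ref{lemma:wick} gives the moments.

\medskip
\noindent(C): A Gaussian law is determined by its moments. By (B), the vector $(\sqrt{\theta}\,h_i(c))_{i\in[N]}$ converges in distribution to $(-\chi_r'(r_i)Z_i)_{i\in[N]}$. The ordered vector $c$ is a function of $(h_i(c))_{i\in[N]}$, and this function is smooth near $0$ because the $r_i$ are distinct. The delta method finishes the proof. \qed

\subsection{Examples}

\begin{example}
Theorem \ref{thm:second} can be compared with matrix integrals. Take $N=4$ and $p=q=2$ in Proposition \ref{prop:hahn}. For $j=0,1,2$, the values $E_j(2)$ are $1,4,2$ and the norms $(E_j,E_j)$ are $36,192,72$. So the coefficient of $a_1^2a_2^2b_1^2b_2^2$ in $\E_{a\boxtimes b}[e_2(c)^2]$ is
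\[
\frac{1}{36}+\frac{\rho_1(\theta)}{12}+\frac{\rho_2(\theta)}{18}.
\]
This equals $\frac1{15}$ at $\theta=\frac12$ and $\frac1{20}$ at $\theta=1$. These are the fourth absolute moments of a $2\times2$ minor of a Haar matrix in $O(4)$ and in $U(4)$, respectively.
\end{example}

\begin{example}
The addition of rectangular $N\times N'$ matrices with $N'\geq N$, studied in \cite{Xu1}, corresponds to the root system $B^N$ with multiplicity $\theta$ on the roots $\pm e_i\pm e_j$ and $\theta(N'-N+1)-\frac12$ on the roots $\pm e_i$. This has the form $\theta k+k'$ with $k>0$. Corollary \ref{cor:general} therefore gives Gaussian asymptotics for all $N$ and $N'$.

For instance, let $N=N'=1$, so that $u_1=x^2/2$. Then $\kappa_1(a)=a^2/2$ and $Q_{11}(a)=-a^4/4$. The corollary gives $r^2=a^2+b^2$, and the limiting variance of $\sqrt{\theta}\,c^2$ is $2a^2b^2$. This agrees with the product formula for the classical Bessel function, by which $c^2=a^2+b^2+2ab\cos\phi$ with $\E[\cos^2\phi]=1/(2\theta)$.
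\end{example}

\begin{example}
The Hermite ensemble, with density proportional to $\prod_{i<j}|c_i-c_j|^{2\theta}\prod_ie^{-\theta c_i^2/2}$, has Bessel generating function $\exp(\sum_ix_i^2/(2\theta))$, see \cite{BCG,Yao}. It satisfies condition (a) of Theorem \ref{thm:equivalence}, so it is tame, in agreement with \cite{DE}. By parts (B) and (C) of that theorem, every law built from Hermite ensembles and deterministic spectra by finitely many sums and products is tame, and hence satisfies \eqref{eq:wick}.
\end{example}

\end{document}
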